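\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fD}{\mathfrak{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\Spec}{Spec}

\title[The universal intertwining operator]{Denominators and invertibility of the universal intertwining operator}
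\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{22E50, 11S37}

\begin{document}

\begin{abstract}
Let $P$ and $Q$ be parabolic subgroups of a reductive $p$-adic group $G$ with a common Levi factor $M$. Moss and Trias defined an intertwining operator $J_{Q|P}$ and a $j$-function for finitely generated representations of $M$ over Noetherian $\ZZ[\sqrt q^{-1}]$-algebras, by showing that some denominator exists. We determine the universal denominators exactly: a Laurent polynomial $b$ over the integral Bernstein center clears the poles of $J_{Q|P}$ on all representations if and only if $b^2$ clears those of $j=J_{P|Q}J_{Q|P}$. A single denominator of their type serves for all coefficient rings, all smooth modules and all depths. We prove that $j$ is a unit, so that $J_{Q|P}$ is always an isomorphism. We deduce generic irreducibility over rings, and show that canonical denominators exist for torsion-free modules over normal domains but not in general. Finally, we induce elements of the integral Bernstein center from $M$ to $G$.
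\end{abstract}

\maketitle

\section{Introduction}

Fix a nonarchimedean local field $F$ whose residue field has $q$ elements and characteristic $p$, and put $\ZZ'=\ZZ[\sqrt q^{-1}]\subset\C$. Let $P=MU_P$ and $Q=MU_Q$ be parabolic subgroups of the group $G$ of $F$-points of a connected reductive group. The normalized inductions $i_P$ and $i_Q$ are related by the integral
\begin{equation}\label{eq:integral}
J_{Q|P}(f)(g)=\int_{U_Q\cap U_{\overline P}}f(ug)\,du .
\end{equation}
For an irreducible complex representation it converges after a suitable unramified twist, and is rational in the twist. Harish-Chandra showed that in the cuspidal case its poles are governed by the scalar $j=J_{P|Q}J_{Q|P}$. Moss and Trias \cite{MT} gave a meaning to $J_{Q|P}$ and $j$ for finitely generated modules over Noetherian $\ZZ'$-algebras. Their denominators come from the Cayley--Hamilton theorem and depend on the module, and they do not locate the poles. The aim of this paper is to remove the finiteness hypotheses, to find the exact denominators, and to invert the operator.

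Write $\Rep(M)$ for the category of smooth $\ZZ'[M]$-modules and $\cZ_M$ for its center. Let $M^0$ be generated by the compact subgroups of $M$, and set $\Lambda=M/M^0$ and $\fR=\cZ_M[\Lambda]$. As in \cite{MT}, dropping a subscript $0$ denotes the universal unramified twist. Thus $\sigma=\sigma_0\otimes_{\ZZ'}\ZZ'[\Lambda]$ is the $\fR[M]$-module with
$$m(v\otimes\lambda)=mv\otimes\overline m\lambda,\qquad (z\lambda')(v\otimes\lambda)=zv\otimes\lambda'\lambda .$$
A Laurent polynomial in one variable \emph{has unit ends} if its highest and lowest coefficients are units. Let $\fS\subset\fR$ be the multiplicative set generated by the elements $\Phi(\lambda)$, where $\Phi\in\cZ_M[T^{\pm1}]$ has unit ends and $1\neq\lambda\in(M\cap G^0)/M^0$. The signature of an intertwining operator, introduced in \cite{MT} and recalled in \ref{subsec:signature}, compares it with \eqref{eq:integral} on functions for which the integral is a finite sum.

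\begin{thm}\label{thm:uniform}
For all $\sigma_0,\tau_0\in\Rep(M)$ the signature is defined and is an injection
$$\sig_{PQ}:\Hom_{\fR[G]}(i_P\sigma,i_Q\tau)\hookrightarrow\Hom_{\fR[M]}(\sigma,\tau).$$
Its cokernel is killed by an element $s\in\fS$ that does not depend on $\sigma_0$ or $\tau_0$.
\end{thm}

We obtain a map $J_{Q|P}(\sigma_0):i_P(\fS^{-1}\sigma)\to i_Q(\fS^{-1}\sigma)$ of signature $1$, natural in $\sigma_0$. If $\sigma_0$ is an $A[M]$-module, for any $\ZZ'$-algebra $A$, naturality makes it $A$-linear. Under Schur's lemma $\cZ_M$ acts through $A$, and the image of $s$ in $R=A[\Lambda]$ is a denominator as in \cite[Thm 1.2]{MT}. Its degree is now bounded independently of the ring, the module and the depth.

Call a map $i_P(\fS^{-1}\sigma)\to i_Q(\fS^{-1}\tau)$ \emph{regular} if it carries $i_P\sigma$ into $i_Q\tau$. To say exactly which multiples of $J_{Q|P}$ are regular, consider triples $(L,\rho,\psi)$, where $L$ is a Levi subgroup of $M$, $\rho$ is an irreducible cuspidal complex representation of $L$, and $\psi:\Lambda\to\C^\times$ is a character. Fix a parabolic subgroup $P_L$ of $M$ with Levi factor $L$. Specializing the twist of $i^M_{P_L}\rho$ at $\psi$ gives an $\fR[M]$-module $V(\rho,\psi)$, on which $b\in\fR$ acts by a scalar $b(\rho,\psi)$. Every reduced root $\beta$ of the split center $A_L$ has a classical corank one $j$-function $j_\beta$, which is the inverse of Harish-Chandra's $\mu$-function up to a constant. The triple is \emph{polar} if $j_\beta$ has a pole at $\rho\psi|_L$ for some $\beta$ occurring in $U_P\cap U_{\overline Q}$.

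\begin{thm}\label{thm:exact}\
\begin{enumerate}[\upshape(i)]
\item Let $\sigma_0$ be arbitrary, and let $\tau_0$ be torsion-free with $\tau_0\otimes_{\ZZ'}\C$ projective. Then $\phi:\sigma\to\tau$ is in the image of $\sig_{PQ}$ if and only if $h\circ\phi=0$ for every polar triple and every $\fR[M]$-map $h:\tau\to V(\rho,\psi)$.
\item For $b\in\fR$ the following are equivalent:
\begin{enumerate}[\upshape(a)]
\item $bJ_{Q|P}(\sigma_0)$ is regular for every $\sigma_0\in\Rep(M)$;
\item $bJ_{Q|P}(\sigma_0)$ is regular for every irreducible complex representation $\sigma_0$;
\item $b(\rho,\psi)=0$ for every polar triple.
\end{enumerate}
\end{enumerate}
\end{thm}

Part (i) applies to projective $A[M]$-modules over any torsion-free $A$. For the universal objects of \cite[\S8]{MT} it therefore describes all intertwining operators, with no localization. Let $\fD_{Q|P}\subset\fR$ be the ideal defined by (ii). It is radical, it is symmetric in $P$ and $Q$, and $\fR/\fD_{Q|P}$ is torsion-free. The next theorem shows that it can be read off from the $j$-function.

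Let $\Sigma(P,Q)$ be the set of reduced roots of $A_M$ in $U_P\cap U_{\overline Q}$. Each $\alpha$ determines a Levi subgroup $M_\alpha$ in which $M$ is maximal. Choose a generator $X_\alpha=X_{-\alpha}$ of $(M\cap M_\alpha^0)/M^0$.

\begin{thm}\label{thm:j}
There are polynomials $s_\alpha,t_\alpha\in\cZ_M[X_\alpha]$, with unit constant and leading coefficients and with $\deg t_\alpha=2\deg s_\alpha$, such that on every smooth module $J_{P|Q}J_{Q|P}$ is multiplication by
$$j_{Q|P}=\prod_{\alpha\in\Sigma(P,Q)}\frac{t_\alpha}{s_\alpha^2}\ \in\ (\fS^{-1}\fR)^\times .$$
In particular $J_{Q|P}(\sigma_0)$ is an isomorphism for every $\sigma_0$. Moreover
$$\fD_{Q|P}=\{b\in\fR:\ b^2j_{Q|P}\in\fR\},$$
and $bJ_{Q|P}^{-1}$ is regular on all modules if and only if $bj_{Q|P}^{-1}\in\fR$.
\end{thm}

For $Q=\overline P$ this gives one $j$-function for all depths at once, and its inverse is a universal $\mu$-function over $\ZZ'$. Invertibility also lets us add to the generic Schur's lemma of \cite[Cor 1.3]{MT} a form of generic irreducibility that makes sense over any ring.

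\begin{corollary}\label{cor:irreducibility}
For every $\sigma_0\in\Rep(M)$, the map $V\mapsto i_PV$ is a bijection from the $\fS^{-1}\fR[M]$-submodules of $\fS^{-1}\sigma$ to the $\fS^{-1}\fR[G]$-submodules of $i_P(\fS^{-1}\sigma)$.
\end{corollary}

An individual module may have fewer poles than the universal one. In \cite[\S7]{MT} it is left open whether such a module has a canonical denominator when $A$ is not a field. We settle this as follows.

\begin{thm}\label{thm:canonical}\
\begin{enumerate}[\upshape(i)]
\item For all $\sigma_0$ and $\tau_0$, the image of $\sig_{PQ}$ is the intersection, over $\alpha\in\Sigma(P,Q)$, of the images of the signatures for the pairs $(P\cap M_\alpha,Q\cap M_\alpha)$ in $M_\alpha$.
\item Let $A$ be an integrally closed domain over $\ZZ'$. Let $\sigma_0$ be a smooth $A[M]$-module without $A$-torsion, on which $\cZ_M$ acts through a homomorphism to $A$. Then the ideal $I=\{b\in R: bJ_{Q|P}(\sigma_0)\text{ is regular}\}$ is generated by $\prod_{\alpha\in\Sigma(P,Q)} b_\alpha$, for unique polynomials $b_\alpha\in A[X_\alpha]$ with constant term $1$ and unit leading coefficient.
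\item Under the hypotheses of \cite[Thm 1.2]{MT} alone, $I$ need not be principal, and denominators of least degree need not be associates.
\end{enumerate}
\end{thm}

When $M$ is a split torus, (i) leads to an explicit description of the image for all modules over all rings (Proposition~\ref{prop:torus}). For an arbitrary module and an arbitrary maximal Levi subgroup we do not compute the image. It is not determined by the $j$-function of the module, as Examples~\ref{ex:torsion} and~\ref{ex:GL3} show.

\subsection{Relation to other work}
The proof of Theorem~\ref{thm:uniform} is the argument of \cite{MT} with central elements and the geometric lemma, which descends from Bernstein, Waldspurger \cite{Wal}, Dat \cite{Dat05} and Girsch. The new input is Lemma~\ref{lem:uniform}, a version of the integrality in \cite{DHKM} that is uniform in the depth and likewise rests on \cite{FS}. The device of embedding integral projective modules in induced cuspidal families is also taken from \cite{DHKM}. The complex corank one theory behind Theorem~\ref{thm:exact} is due to Harish-Chandra and Silberger \cite{Sil}; we use it in the form given by Heiermann \cite{Hei}.

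For irreducible representations over a field, generic irreducibility and the nonvanishing of $j$ are proved in \cite{Dat05,DHKM}. The use of bounded matrix coefficients in Lemma~\ref{lem:unit} follows an idea of \cite{Dat05}. Over rings, the closest result to the invertibility in Theorem~\ref{thm:j} is that of Girsch and Kurinczuk \cite{GK}: local coefficients and gamma factors of co-Whittaker modules for maximal Levi subgroups of quasisplit groups are units. We need no Whittaker model. On the side of Langlands parameters, Chen \cite{Chen} has determined the transformations between two spectral Eisenstein functors on certain elliptic blocks in characteristic zero. Proposition~\ref{prop:natural} solves the corresponding problem for parabolic induction on all of $\Rep(M)$.

\subsection{An application to the integral Bernstein center}
For $z\in\cZ_M$ let $z(L,\rho)$ be the scalar by which $z$ acts on $i_{P_L}^M\rho$, and use the same notation for $G$. Over $\C$ one passes from the center for $M$ to the center for $G$ by summing over the Weyl group $W_G$. It is not clear that such a sum is integral, since it must respect the congruences between induced and cuspidal representations of $G$. The denominators of $J^{-1}$ give a sufficient condition.

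\begin{thm}\label{thm:center}
Let $z\in\cZ_M$. Suppose that $z(L,\rho)=0$ whenever $j_\beta(\rho)=0$ for some reduced root $\beta$ of $A_L$ in $U_P$. Then there is an element $z^G$ in the center $\cZ_G$ of the category of smooth $\ZZ'[G]$-modules such that, for every cuspidal pair $(L,\rho)$ of $G$,
$$z^G(L,\rho)=\sum_{w\in W_M\backslash W_G,\ \ wLw^{-1}\subset M}z(wLw^{-1},w\rho).$$
\end{thm}

The proof uses the link between second adjointness and the inverse intertwining operator, which was studied over $\C$ by Bezrukavnikov and Kazhdan \cite{BK}.

\section{Notation and finiteness properties}

\subsection{Roots and lattices}\label{subsec:roots}
Fix a uniformizer $\varpi$ and a maximal split torus $A_0$ of $M$. All Levi subgroups $L$ are taken to contain $A_0$, and $W_L$ is the relative Weyl group. The group $\Lambda_L=L/L^0$ is a lattice in $X_*(A_L)\otimes\mathbb R$, the class of $\nu(\varpi)$ being $\nu$. For $L\subset M$ the map $\Lambda_L\to\Lambda$ is the orthogonal projection for a $W_G$-invariant inner product.

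For a reduced root $\beta$ of $A_L$, let $L_\beta$ be the centralizer of the maximal subtorus of $\ker\beta$. The kernel of $\Lambda_L\to\Lambda_{L_\beta}$ is generated by a primitive element $X_\beta$ orthogonal to $\ker\beta$. If $L\subset M$ and $\beta|_{A_M}$ is a nonzero multiple of $\alpha$, then $L_\beta\subset M_\alpha$, and $X_\beta$ has image $X_\alpha^{k_\beta}$ in $\Lambda$ with $k_\beta\neq0$.

For each reduced root of $A_0$, choose a Haar measure on the root group giving volume $1$ to some compact open subgroup. All unipotent groups below carry the product measures.

\subsection{Comparison with complex representations}
For $L\subset M$ and $\rho$ as in the introduction, put $\Pi_\rho=i_{P_L}^M(\rho\otimes\C[\Lambda_L])$, where $L$ acts on $\C[\Lambda_L]$ by translation. We use the following parts of Bernstein's theory \cite[Ch.~VI]{Ren}. The $\Pi_\rho$ form a family of projective generators for the smooth complex representations of $M$. The center acts on $\Pi_\rho$ through $\C[\Lambda_L]$. The specialization $i_{P_L}^M(\rho\chi)$ is irreducible for $\chi$ in a Zariski open dense set of unramified characters of $L$.

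\begin{lemma}\label{lem:test}
Let $\eta$ be a natural transformation between two exact functors on $\Rep(M)$ that commute with direct sums. If $\eta$ vanishes on every $\Pi_\rho$, then $\eta=0$. In particular $\cZ_M\to\prod_{(L,\rho)}\C[\Lambda_L]$ is injective.
\end{lemma}

\begin{proof}
The class of modules on which $\eta$ vanishes is stable under direct sums, quotients and submodules. It therefore contains every complex representation. Hence it contains $\ZZ'[M/H]\subset\C[M/H]$ for all compact open $H$, and these modules generate $\Rep(M)$.
\end{proof}

\subsection{Finiteness, uniformly in the depth}
The category of smooth $\ZZ[1/p][M]$-modules is a product of factors indexed by the depth $r$, each with a finitely generated projective generator $\cP_r$ \cite[App.~A]{Dat09}. The center of each factor commutes with flat extension of scalars. This follows from the finiteness of Hecke algebras over their centers \cite{DHKM,DHKM2}; see \cite[\S\S2.1--2.2]{MT}. We will also use second adjointness: the normalized Jacquet functor $r_P$ is right adjoint to $i_{\overline P}$ over every $\ZZ'$-algebra \cite[Cor 1.3]{DHKM}.

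For $\ell\neq p$, Fargues and Scholze attach a semisimple parameter $\varphi_\pi$ to each irreducible $\qlb$-representation $\pi$ of $M$, compatibly with central characters and with normalized parabolic induction \cite[Thm I.9.6]{FS}. Let $E$ be a representation of ${}^LM$ on a finite free $\ZZ$-module and let $\gamma$ lie in the Weil group. Then $\pi\mapsto\operatorname{tr}(\varphi_\pi(\gamma)\,|\,E)$ is given by an excursion operator, which lies in the Bernstein center over $\ZZ_\ell[\sqrt q]$ (\cite[Ch.~IX]{FS}; see also \cite[\S1]{DHKM}).

\begin{lemma}\label{lem:uniform}
Let $P'$ be a parabolic subgroup of $M$ with Levi factor $L$, and let $a=\nu(\varpi)$ with $\nu\in X_*(A_L)$. There is $\Phi\in\cZ_M[T]$ with unit ends such that $\Phi(a)$ annihilates $r^M_{P'}V$ for every $V\in\Rep(M)$.
\end{lemma}

Here the coefficients of $\Phi$ act on $r^M_{P'}V$ through their action on $V$.

\begin{proof}
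View $\nu$ as a character of ${}^LL$. As ${}^LL$ is a closed subgroup of ${}^LM$, there is an integral representation $E$ of ${}^LM$ such that $\nu$ occurs in the restriction of $E\otimes\mathbb Q$. Let $\gamma$ correspond to $\varpi$ under class field theory, and put $n=|W_M|\operatorname{rank}E$.

Let $\ell\ne p$, identify $\qlb$ with $\C$, and put $\cO=\ZZ_\ell[\sqrt q]$. The exterior powers of $E$ provide a monic polynomial $\Phi_\ell$ over the center for $\cO[M]$ whose value at $\pi$ is $\det(T-\varphi_\pi(\gamma)\,|\,E)$. Any eigenvalue of $a$ on $r_{P'}^M\pi$ is its eigenvalue on an irreducible quotient $\pi'$. Since $\pi$ embeds in $i_{P'}^M\pi'$, the two compatibilities show that this eigenvalue is $\nu(\varphi_{\pi'}(\gamma))$ and is a root of $\Phi_\ell$ at $\pi$.

If $\pi$ is an irreducible specialization of some $\Pi_\rho$, the geometric lemma filters $r_{P'}^M\pi$ by at most $|W_M|$ modules on which $a$ is a scalar. So $\Phi_\ell(a)^{|W_M|}$ kills $r^M_{P'}\pi$. The geometric lemma also shows that $r_{P'}^M\Pi_\rho$ is free over the ring of unramified twists. By density $\Phi_\ell(a)^{|W_M|}$ kills it, and hence kills $r^M_{P'}V$ for every complex $V$.

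Let $N_r$ be the unnormalized Jacquet module of $\cP_r$, and let $Z_r$ be the depth $r$ center over $\ZZ[1/p]$. Normalization only multiplies the action of $a$ by a unit. Since $\cP_r\otimes\cO\subset\cP_r\otimes\C$, we get
$$a^n\in\sum_{i<n}(Z_r\otimes\cO)\,a^i\qquad\text{as operators on }N_r\otimes\cO .$$
As $N_r$ is finitely generated and $\cO$ is flat, $\End_L(N_r)\otimes\cO$ acts faithfully on $N_r\otimes\cO$. Thus the class of $a^n$ in the $\ZZ[1/p]$-module $\End_L(N_r)/\sum_{i<n}Z_ra^i$ vanishes after tensoring with $\cO$. This holds for every $\ell\neq p$, so the class is zero.

The integer $n$ is independent of $r$. The relations for all $r$ therefore assemble, after rescaling $T$, to a monic $\Phi_1\in\cZ_M[T]$ such that $\Phi_1(a)$ kills every $r_{P'}^MV$. The same argument for $a^{-1}$ gives a polynomial $\Phi_2$ with this property and with constant term $1$. Take $\Phi=T^k\Phi_1+\Phi_2$ with $k>\deg\Phi_2$.
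\end{proof}

\subsection{Geometric lemma}
We use the geometric lemma as recalled in \cite[\S2.4]{MT}. The functor $r_Qi_P$ has a filtration with exact graded pieces $I_w$, for $w\in W_M\backslash W_G/W_M$. The functor $I_w$ is a parabolic restriction to $M\cap w^{-1}Mw$, followed by conjugation by $w$ and a parabolic induction back to $M$. Let $\cF'\subset\cF$ be the two steps with $\cF/\cF'=I_1$. The elements of $\cF(V)$ are the classes of functions $f$ vanishing on the Bruhat cells that precede $PQ$. Such $f$ are compactly supported on $U_Q\cap U_{\overline P}$, and integration over this group identifies $I_1(V)$ with $V$. If $Q=P$ then $\cF=r_Pi_P$, and if $Q=\overline P$ then $\cF'=0$.

\section{Unramified twisting and intertwining operators}

\subsection{Localization}
A generator $s=\Phi(\lambda)$ of $\fS$ acts injectively on $\sigma$, which is a direct sum of copies of $\sigma_0[\lambda^{\pm1}]$. By Euclidean division $\fR/s\fR$ is free over $\cZ_M$. Both statements extend to products of generators. It follows that $\sigma\subset\fS^{-1}\sigma$, and that the functor $\sigma_0\mapsto\fS^{-1}\sigma/\sigma$ is exact and commutes with direct sums.

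When $\sigma_0=\Pi_\rho$, put $B_\rho=\C[\Lambda_L\times\Lambda]$. Then $\sigma=i_{P_L}^M(\rho\otimes B_\rho)$, and $\fR$ acts through a homomorphism $\fR\to B_\rho$. The $B_\rho$-modules $\sigma$ and $i_P\sigma$ are free. The closed points of $\Spec B_\rho$ are the pairs $(\chi,\psi)$ of unramified characters of $L$ and $M$, and the fiber of $\sigma$ at such a point is $V(\rho\chi,\psi)$.

\begin{lemma}\label{lem:transfer}\
\begin{enumerate}[\upshape(i)]
\item A map $i_P(\fS^{-1}\sigma)\to i_Q(\fS^{-1}\sigma)$ that is natural in $\sigma_0$, and regular for every $\Pi_\rho$, is regular for every $\sigma_0$.
\item An element of $\fS^{-1}\fR$ whose image in $\operatorname{Frac}B_\rho$ lies in $B_\rho$ for every $\rho$ belongs to $\fR$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply Lemma~\ref{lem:test} to the induced map $i_P\sigma\to i_Q(\fS^{-1}\sigma/\sigma)$. For (ii), let $s\in\fS$. Since $\fR/s\fR$ is free over $\cZ_M$, Lemma~\ref{lem:test} shows that it embeds in $\prod_\rho B_\rho/sB_\rho$.
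\end{proof}

\subsection{The signature}\label{subsec:signature}
The following proposition is proved in Section~\ref{sec:proofs}.

\begin{prop}\label{prop:theta}
There are $\theta\in\fR[A_M]$ and $s\in\fS$ such that, for every $\sigma_0$, the element $\theta$ acts on $\sigma$ as $s$ and annihilates both $\cF'(\sigma)$ and $r_Qi_P\sigma/\cF(\sigma)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Since $\theta$ is injective on $\tau$, neither $\cF'(\sigma)$ nor $r_Qi_P\sigma/\cF(\sigma)$ has a nonzero $\fR[M]$-map to $\tau$. Let $T:i_P\sigma\to i_Q\tau$ be $\fR[G]$-linear. Its adjoint $r_Qi_P\sigma\to\tau$ vanishes on $\cF'(\sigma)$, so it induces a map $\sig_{PQ}(T):\sigma=I_1(\sigma)\to\tau$. If this map is zero, the adjoint factors through $r_Qi_P\sigma/\cF(\sigma)$, so $T=0$. The composite
\begin{equation}\label{eq:construction}
r_Qi_P\sigma\xrightarrow{\ \theta\ }\cF(\sigma)\longrightarrow\sigma
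\end{equation}
is adjoint to an operator $T_\theta:i_P\sigma\to i_Q\sigma$ of signature $s$. For any $\phi:\sigma\to\tau$, the operator $i_Q(\phi)T_\theta$ then has signature $s\phi$.
\end{proof}

Put $J_{Q|P}=s^{-1}T_\theta$. By injectivity it does not depend on $\theta$, and it gives back the operator of \cite{MT} where that is defined. By construction it commutes with all $\fR[M]$-maps $\sigma\to\tau$. If $T$ has signature $\phi$, then $sT$ and $T_\theta\, i_P(\phi)$ have the same signature, so $T=J_{Q|P}\,i_P(\phi)$. Conversely, if this composite is regular then its signature is $\phi$. Hence
\begin{equation}\label{eq:criterion}
\phi\text{ is a signature}\iff J_{Q|P}(\tau_0)\circ i_P(\phi)\text{ is regular}.
\end{equation}
For $Q=P$ the signature is inverse to $\phi\mapsto i_P(\phi)$.

\subsection{The image of the signature}
For $L\subset M$ let $\Sigma_L$ be the set of reduced roots of $A_L$ in $U_P\cap U_{\overline Q}$. These are the reduced roots whose restriction to $A_M$ is a positive multiple of an element of $\Sigma(P,Q)$. The next proposition is also proved in Section~\ref{sec:proofs}.

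\begin{prop}\label{prop:complex}
Let $\sigma_0=\Pi_\rho$. There are coprime squarefree elements $d_\rho,n_\rho\in B_\rho$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $d_\rho$ (resp.\ $n_\rho$) vanishes at $(\chi,\psi)$ if and only if $j_\beta$ has a pole (resp.\ a zero) at $\rho\chi\psi$ for some $\beta\in\Sigma_L$.
\item $J_{P|Q}J_{Q|P}$ is multiplication by $\prod_{\beta\in\Sigma_L}j_\beta(\rho\chi\psi)=n_\rho/d_\rho^2$.
\item $d_\rho J_{Q|P}$ is regular. It is bijective at a general point of each irreducible component of $\{d_\rho=0\}$, and each component projects onto the torus of characters $\chi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) First let $\tau_0=\Pi_\rho$. By Proposition~\ref{prop:complex}(iii) and freeness, $d_\rho J_{Q|P}$ is injective modulo each prime factor of $d_\rho$. As $d_\rho$ is squarefree, a function $f\in i_P\tau$ has $J_{Q|P}f\in i_Q\tau$ exactly when $f\in d_\rho\, i_P\tau$. By \eqref{eq:criterion},
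\begin{equation}\label{eq:Pi}
\phi\text{ is a signature}\iff\phi(\sigma)\subset d_\rho\tau .
\end{equation}
The right side says that $\phi$ maps to zero in every fiber $V(\rho\chi,\psi)$ with $(L,\rho\chi,\psi)$ polar.

Now let $\tau_0$ be as in the theorem. It embeds in $\tau_0\otimes\C$, and hence in a direct sum of modules $\Pi_\rho$. Suppose that $\phi$ is killed by every $h$. Then each component of $\phi$ in this sum is a signature, by \eqref{eq:Pi}. Since $\tau_0\mapsto i_Q(\fS^{-1}\tau/\tau)$ preserves injections and direct sums, \eqref{eq:criterion} shows that $\phi$ is a signature.

Conversely, suppose that $\phi$ is a signature, and let $h:\tau\to V(\rho,\psi)$ with $(L,\rho,\psi)$ polar. We have $h(v\otimes\lambda)=\psi(\lambda)h_0(v)$ for an $M$-map $h_0:\tau_0\to i_{P_L}^M\rho$. By projectivity of $\tau_0\otimes\C$, the map $h_0$ lifts to $\Pi_\rho$. Let $\tilde h$ be the twist of a lift. Then $\tilde h\phi$ is a signature, and $h\phi$ is its specialization at $(1,\psi)$. This is zero by \eqref{eq:Pi}.

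(ii) If (c) holds, then $d_\rho$ divides $b$ in every $B_\rho$, and Lemma~\ref{lem:transfer}(i) gives (a). Clearly (a) implies (b). Suppose that (c) fails. Then $b$ is nonzero on a component of some $\{d_\rho=0\}$. By Proposition~\ref{prop:complex}(iii), this component has a point $(\chi,\psi)$ at which $b$ and $d_\rho J_{Q|P}$ are nonzero and $\sigma_0=i_{P_L}^M(\rho\chi)$ is irreducible. By naturality $J_{Q|P}(\sigma_0)$ is the specialization of $J_{Q|P}(\Pi_\rho)$ at $\chi$. If $bJ_{Q|P}(\sigma_0)$ were regular, then $b\cdot d_\rho J_{Q|P}=d_\rho\cdot bJ_{Q|P}$ would vanish at $(\chi,\psi)$. So (b) fails.
\end{proof}

\section{Proofs of Propositions~\ref{prop:theta} and~\ref{prop:complex}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Choose $\nu\in X_*(A_M)$ with centralizer $M$, and let $a=\nu(\varpi)$. For $w\notin W_M$ put $a_w=w^{-1}aw$ and $L=M\cap w^{-1}Mw$, so that $w^{-1}\nu\in X_*(A_L)$. Let $r$ be the parabolic restriction to $L$ that occurs in $I_w$, and let $\Phi_w$ be given by Lemma~\ref{lem:uniform} for $r$ and $a_w$.

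The action of $a$ on $I_w(\sigma)$ is induced by that of $a_w$ on $r(\sigma)=r(\sigma_0)\otimes\ZZ'[\Lambda]$, which is $a_w\otimes\overline{a_w}$. Hence
$$\theta_w=\Phi_w(\overline{a_w}^{\,-1}a)\in\fR[A_M]$$
kills $I_w(\sigma)$. On $\sigma$ it acts as $\Phi_w(z_a\,\overline a\,\overline{a_w}^{\,-1})$, where $z_a\in\cZ_M^\times$ is the action of $a$.

The commutator $aa_w^{-1}$ lies in $M\cap G^0$. The vector $w^{-1}\nu$ differs from $\nu$ and has the same length, so its orthogonal projection to $X_*(A_M)\otimes\mathbb R$ is not $\nu$. Thus $\overline a\neq\overline{a_w}$, and $\theta_w$ acts on $\sigma$ by an element of $\fS$ independent of $\sigma_0$. Take $\theta=\prod_{w\neq1}\theta_w$. It kills every module filtered by distinct $I_w(\sigma)$ with $w\neq1$.
\end{proof}

For the second proposition we quote the complex theory. Let $\rho$ be an irreducible cuspidal complex representation of $L$, and let $P'$ and $Q'$ be parabolic subgroups of $G$ with Levi factor $L$.

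\begin{enumerate}[(C1)]
\item The integral $J_{Q'|P'}(\rho\chi)$ converges for $\chi$ in a nonempty open set and is rational in $\chi$. It is a composite of operators induced from the groups $L_\beta$, one for each $\beta\in\Sigma(P',Q')$, taken along a minimal gallery. The two operators in $L_\beta$ compose, in either order, to the scalar $j_\beta(\rho\chi)$ \cite[IV.1, IV.3]{Wal}.
\item As a function of $x=\chi(X_\beta)$, the scalar $j_\beta(\rho\chi)$ is either a nonzero constant $c$, or equal to
$$c\,\frac{(1-uy)(1-u^{-1}y)(1+vy)(1+v^{-1}y)}{(1-y)^2(1+y)^2},\qquad y=y_0x^m,$$
with $c,y_0\in\C^\times$, an integer $m\geq1$, and real numbers $u>1$, $v\geq1$ (\cite[Thm 1.6]{Sil}, \cite[1.6]{Hei}). So its zeros are simple and its poles are double. It takes the same nonzero value $c_\beta(\rho)=c$ at $x=0$ and at $x=\infty$.
\item The poles of each of the two operators in $L_\beta$ are exactly those of $j_\beta$. They are simple, and the residues are bijective \cite[1.8]{Hei}.
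\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
Take $P'=P_LU_P$ and $Q'=P_LU_Q$, so that $\Sigma(P',Q')=\Sigma_L$ and $i_P\sigma=i_{P'}(\rho\otimes B_\rho)$. The function $j_\beta(\rho\chi\psi)$ is rational in the monomial $x_\beta=(X_\beta,X_\alpha^{k_\beta})\in\Lambda_L\times\Lambda$. These monomials are primitive and pairwise non-proportional. Hence the elements $x_\beta-x$, for $\beta\in\Sigma_L$ and $x\in\C^\times$, are pairwise non-associate primes of $B_\rho$. Since $k_\beta\neq0$, each of their zero sets projects onto the torus of characters $\chi$.

Let $d_\rho$ be the product of the $x_\beta-x$ over all $\beta$ and all poles $x$ of $j_\beta$, and let $n_\rho=d_\rho^2\prod_\beta j_\beta$. By (C2) they are squarefree and coprime, and they satisfy (i). By (C1), statement (ii) holds for the classical operator $J'=J_{Q'|P'}(\rho\chi\psi)$ and its counterpart in the other direction. By (C3), $d_\rho J'$ is regular. At a general point of a component of $\{d_\rho=0\}$, just one factor of $J'$ has a pole, and its residue is bijective. The other factors are bijective there, because their $j$-functions are finite and nonzero. This gives (iii) for $J'$.

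Finally, $J'$ is given by \eqref{eq:integral} on a nonempty open set of points $(\chi,\psi)$, so $d_\rho J'$ has signature $d_\rho$. Therefore $J'=J_{Q|P}(\Pi_\rho)$.
\end{proof}

\section{The universal $j$-function}

\subsection{Maximal Levi subgroups}\label{subsec:maximal}
Suppose in this subsection that $M$ is maximal in $G$, and write $X=X_\alpha$. By Theorem~\ref{thm:uniform} there is $s\in\cZ_M[X]$, of some degree $d$ and with unit constant and leading coefficients, such that $sJ_{\overline P|P}$ and $sJ_{P|\overline P}$ are always regular. Put $c(\rho)=\prod_{\beta\in\Sigma_L}c_\beta(\rho)$, where $\Sigma_L$ refers to the pair $(P,\overline P)$. This number is unchanged by unramified twists of $\rho$.

\begin{lemma}\label{lem:numerator}
There is $t\in\cZ_M[X]$ of degree at most $2d$ such that both composites of $sJ_{\overline P|P}$ and $sJ_{P|\overline P}$ are multiplication by $t$ on all modules. The coefficients of $1$ and $X^{2d}$ in $t$ are those of $cs^2$, for an element $c\in\cZ_M$ that acts on each $\Pi_\rho$ by $c(\rho)$.
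\end{lemma}

\begin{proof}
The composite on $i_P\sigma$ is $i_P(\phi)$, where $\phi$ is its signature. Write $\phi(v\otimes1)=\sum_\lambda z_\lambda v\otimes\lambda$. Each $z_\lambda$ is an $M$-endomorphism of $\sigma_0$, natural in $\sigma_0$, so $z_\lambda\in\cZ_M$.

For $\sigma_0=\Pi_\rho$, the map $\phi$ is the element $s^2\prod_\beta j_\beta$ of $B_\rho$. By (C2), and because $k_\beta\ne0$, the product $\prod_\beta j_\beta$ is a rational function of $X$ over $\operatorname{Frac}\C[\Lambda_L]$ with value $c(\rho)$ at $0$ and at $\infty$. So on $\Pi_\rho$ the map $\phi$ is a polynomial in $X$ of degree $2d$, whose extreme coefficients are $c(\rho)$ times those of $s^2$. By Lemma~\ref{lem:test}, $z_\lambda=0$ unless $\lambda\in\{1,X,\dots,X^{2d}\}$. Put $t=\sum z_\lambda\lambda$ and $c=t(0)/s(0)^2$. The remaining assertions hold on each $\Pi_\rho$, and hence hold by Lemma~\ref{lem:test}.
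\end{proof}

Everything now depends on the invertibility of $c$. We begin with its cuspidal values.

\begin{lemma}\label{lem:unit}
If $\rho$ is an irreducible cuspidal complex representation of $M$ itself, then $c(\rho)$ is a unit of $\overline\ZZ[1/p]$.
\end{lemma}

\begin{proof}
It suffices to show that $c(\rho)$ is an $\ell$-adic unit for every $\ell\neq p$ and every identification $\C\cong\qlb$. Twist $\rho$ so that its central character has finite order. Then $\rho$ has an admissible lattice $\rho_0$ over the ring of integers $\cO\supset\ZZ'$ of a finite extension of $\mathbb Q_\ell$ \cite[II.4.12]{Vig}. The center $\cZ_M$ acts on $\rho_0$ through $\cO$, so we may regard $s$ and $t$ as elements of $\cO[X]$. Suppose that $t(0)=c(\rho)s(0)^2$, which is nonzero, is not a unit.

\emph{Step 1: a zero of $t$.} There are an algebraically closed nonarchimedean valued field $K$, a homomorphism from $\cO$ to its valuation ring, and $x\in K$ with $0<|x|<1$ and $t(x)=0$. Indeed, if some coefficient of $t$ is a unit, the Newton polygon provides $x$ in $K=\qlb$. Otherwise take for $K$ an algebraic closure of $\mathbb F_\ell((x))$. In both cases $|s(x)|=1$.

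Choose $\chi:\Lambda\to K^\times$, trivial on the image of $A_G$, with $\chi(X)=x$. Let $\xi$ be the twist by $\chi$ of an irreducible subquotient of $\rho_0\otimes_\cO K$. It is admissible and cuspidal. The operators $sJ_{\overline P|P}$ and $sJ_{P|\overline P}$ specialize to maps
$$T:i_P\xi\to i_{\overline P}\xi,\qquad T':i_{\overline P}\xi\to i_P\xi,\qquad TT'=0,\quad T'T=0 .$$
They are nonzero, since their adjoints induce $s(x)$ on $I_1(\xi)$.

Let $\omega$ be the character of $A_M$ on $\xi$. Then $|\omega|=|\chi|$ is trivial on $A_G$ but not on $A_M$. Exchanging $P$ and $\overline P$ if necessary, we may assume that
\begin{equation}\label{eq:contract}
|\omega(\nu(\varpi))|\leq1\quad\text{for all }\nu\in X_*(A_M)\text{ that are nonnegative on the roots in }U_P .
\end{equation}

\emph{Step 2: the Jacquet modules of $\pi=\ker T$.} We have $\pi\neq0$, as $\pi$ contains the image of $T'$. The constituents of $r_Pi_P\xi$, and likewise those of $r_{\overline P}i_P\xi$, are the $w\xi$ for $w\in N_G(M)/M$. This group has order at most two. A nontrivial $w$ inverts $|\omega|$, so $\xi$ occurs only once. In particular $\End_{K[G]}(i_P\xi)=K$, and $\cZ_G$ acts on $i_P\xi$ by scalars.

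The adjoint of $T$ is a surjection $r_{\overline P}i_P\xi\to\xi$ that kills $r_{\overline P}\pi$. So $\xi$ does not occur in $r_{\overline P}\pi$. If $N_G(M)=M$, it follows that $r_{\overline P}\pi=0$ and $r_P\pi\subset\xi$. Otherwise $\overline P=wPw^{-1}$, and $r_P\pi\cong w^{-1}(r_{\overline P}\pi)$ is $0$ or $\xi$. By cuspidality, the Jacquet modules of $\pi$ along proper parabolic subgroups not conjugate to $P$ or $\overline P$ vanish.

Let $\nu\in X_*(A_0)$, and let $U_\nu$ be the unipotent radical contracted by $\nu(\varpi)$. By \eqref{eq:contract} and the above, all eigenvalues of $\nu(\varpi)$ on the coinvariants $\pi_{U_\nu}$ have absolute value at most $1$. Modulus characters play no role here, since $|p|=1$.

\emph{Step 3: boundedness.} Fix a minimal parabolic subgroup containing $A_0$, and let $A^+$ be the finitely generated monoid of the $\nu(\varpi)$ with $\nu$ dominant. The Cartan decomposition gives $G=CA^+C$ with $C$ compact. Take $v\in\pi$ and a smooth linear form $\tilde v$ with $\langle\tilde v,v\rangle\ne0$. Choose an open pro-$p$ subgroup $H$ that fixes the finite sets $Cv$ and $C^{-1}\tilde v$ pointwise and has Iwahori factorizations for the parabolic subgroups containing the chosen minimal one. Let $e_H$ be its idempotent.

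The operators $T_a=e_Hae_H$ on the finite-dimensional space $\pi^H$ satisfy $T_aT_{a'}=T_{aa'}$ for $a,a'\in A^+$. For $a=\nu(\varpi)$, the projection $\pi^H\to\pi_{U_\nu}$ intertwines $T_a$ with $a$, and its kernel is killed by a power of $T_a$ \cite[II.3]{Vig}. By Step 2 the eigenvalues of $T_a$ have absolute value at most $1$, so its powers are bounded by the Cayley--Hamilton theorem. As $A^+$ is commutative and finitely generated, the set of all $T_a$ is bounded. Hence $g\mapsto\langle\tilde v,gv\rangle$ is bounded on $G$, and $\tilde v$ is bounded on $\ZZ'[G]v$.

The module $\ZZ'[G]v$ is stable under $\cZ_G$. So the scalars by which $\cZ_G$ acts have absolute value at most $1$. Apply Lemma~\ref{lem:uniform} to the group $G$ and the module $i_P\xi$, whose Jacquet module surjects onto $\xi$. For each $\nu\in X_*(A_M)$ it shows that $\omega(\nu(\varpi))$ is a root of a polynomial with unit ends over the valuation ring of $K$. Thus $|\omega|=1$, a contradiction.
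\end{proof}

\begin{prop}\label{prop:unit}
The element $c$ is a unit of $\cZ_M$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:unit}, applied to $L\subset L_\beta$, shows that every $c_\beta(\rho)$ is a unit of $\overline\ZZ[1/p]$. Hence so is every $c(\rho)$. Since $\cP_r$ is finitely generated, only finitely many inertial classes have depth $r$. So some polynomial over $\ZZ[1/p]$ with constant term $1$ vanishes at all the corresponding values $c(\rho)$. By Lemma~\ref{lem:test} it kills the depth $r$ component of $c$, which is therefore a unit.
\end{proof}

\subsection{Factorization and denominators}

\begin{proof}[Proof of Theorem~\ref{thm:j}]
Let $s_\alpha$ and $t_\alpha$ be the polynomials of \ref{subsec:maximal} for $M\subset M_\alpha$. They have the stated form by Lemma~\ref{lem:numerator} and Proposition~\ref{prop:unit}. In Proposition~\ref{prop:complex}(ii), group the roots $\beta$ according to their restriction to $A_M$. This gives $J_{P|Q}J_{Q|P}=\prod_\alpha t_\alpha/s_\alpha^2$ on every $\Pi_\rho$, hence on every module by Lemma~\ref{lem:test}. The same holds with $P$ and $Q$ exchanged. So $J_{Q|P}$ is invertible, with inverse $j_{Q|P}^{-1}J_{P|Q}$.

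By Lemma~\ref{lem:transfer}(ii), we have $b^2j_{Q|P}\in\fR$ if and only if $d_\rho^2$ divides $b^2n_\rho$ for all $\rho$. This means that $d_\rho$ divides $b$ for all $\rho$, which is condition (c) of Theorem~\ref{thm:exact}.

Similarly, $bj_{Q|P}^{-1}\in\fR$ if and only if $n_\rho$ divides $b$ for all $\rho$. On $\Pi_\rho$ we have $bJ_{Q|P}^{-1}=bd_\rho^2n_\rho^{-1}J_{P|Q}$. This is regular if $n_\rho$ divides $b$. Conversely, if it is regular, then its signature $bd_\rho^2/n_\rho$ lies in $B_\rho$, so $n_\rho$ divides $b$. Lemma~\ref{lem:transfer}(i) completes the proof.
\end{proof}

\section{Generic irreducibility}

\begin{proof}[Proof of Corollary~\ref{cor:irreducibility}]
The map is injective, because $V$ is the set of values of the functions in $i_PV$.

Let $V$ be any $\fS^{-1}\fR[M]$-submodule of $\fS^{-1}\sigma$. By exactness, Proposition~\ref{prop:theta} and the construction \eqref{eq:construction} apply to $V$, compatibly with the inclusion. So the operators $J$ preserve the modules induced from $V$. By Theorem~\ref{thm:j} they give an isomorphism $i_{\overline P}V\cong i_PV$.

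Now let $\pi$ be a submodule of $i_P(\fS^{-1}\sigma)$, and put $V=\{f(1):f\in\pi\}$. Then $\pi\subset i_PV$; let $C$ be the quotient. Since $r_P\pi\to V$ is surjective, $r_PC$ is a quotient of the kernel $\cF'(V)$ of $r_Pi_PV\to V$. The element $\theta$ attached to the pair $(P,P)$ therefore kills $r_PC$, while it is invertible on $V$. By second adjointness,
$$\Hom_{\fS^{-1}\fR[G]}(i_{\overline P}V,C)=\Hom_{\fS^{-1}\fR[M]}(V,r_PC)=0 .$$
But $C$ is a quotient of $i_PV\cong i_{\overline P}V$. Hence $C=0$.
\end{proof}

\section{More on denominators}

\subsection{Reduction to corank one}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}(i)]
Along a minimal gallery from $P$ to $Q$, the operator $J_{Q|P}$ is a composite of operators $J_\alpha$, one for each $\alpha\in\Sigma(P,Q)$. Here $J_\alpha$ is induced from the operator for $(P\cap M_\alpha,Q\cap M_\alpha)$. This holds on the $\Pi_\rho$ by (C1), and so in general by Lemma~\ref{lem:test}.

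Let $\fS_\alpha$ be generated by the $s_\gamma$ and $t_\gamma$ for $\gamma\in\Sigma(P,Q)\smallsetminus\{\alpha\}$. Write $\Lambda=X_\alpha^\ZZ\times\Lambda'$. Then $\tau/s_\alpha\tau=(\tau_0[X_\alpha^{\pm1}]/s_\alpha)[\Lambda']$, and each $X_\gamma$ has a nontrivial component in $\Lambda'$. So $\fS_\alpha$ acts injectively on $\tau/s_\alpha\tau$, and on the modules induced from it.

Put $s=\prod_\gamma s_\gamma$, and consider the regular map $T=sJ_{Q|P}\,i_P(\phi)$. By \eqref{eq:criterion}, $\phi$ is a signature if and only if $T\equiv0$ modulo $s$. By the injectivity just proved, this holds if and only if $T\equiv0$ modulo each $s_\alpha$.

Since $\phi$ commutes with the intertwining operators, $T$ is obtained from $s_\alpha J_\alpha\, i(\phi)$ by composing on both sides with maps $s_\gamma J_\gamma$, $\gamma\neq\alpha$. By Lemma~\ref{lem:numerator}, these become isomorphisms once $\fS_\alpha$ is inverted. Hence $T\equiv0$ modulo $s_\alpha$ if and only if $J_\alpha\,i(\phi)$ is regular. As induction is exact and faithful, this says that $\phi$ is a signature for $M_\alpha$.
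\end{proof}

\subsection{Normal domains}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}(ii)]
Let $K=\operatorname{Frac}A$, and let $I_K\subset K[\Lambda]$ be the ideal attached to $\sigma_0\otimes_AK$. The module $\sigma_0$ embeds in $\sigma_0\otimes_AK$ and spans it. Since $\sigma_0\mapsto\fS^{-1}\sigma/\sigma$ is exact, $I=R\cap I_K$.

Over $K$ the induced modules are free over the factorial ring $K[\Lambda]$. So $I_K$ is the ideal of common denominators of the matrix entries of $J_{Q|P}$, and it is principal. It contains $\prod_\alpha s_\alpha$ by Theorem~\ref{thm:j}. The $X_\alpha$ are primitive and pairwise non-proportional. Hence $I_K$ has a unique generator $\prod_\alpha b_\alpha$ with $b_\alpha\in K[X_\alpha]$ and $b_\alpha(0)=1$, and $b_\alpha$ divides $s_\alpha$.

The roots of $s_\alpha$ and their inverses are integral over $A$. As $A$ is integrally closed, $b_\alpha$ lies in $A[X_\alpha]$ and has unit leading coefficient. Then $R/(\prod b_\alpha)$ is free over $A$, so $R\cap I_K=(\prod b_\alpha)$.
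\end{proof}

\subsection{Split tori and counterexamples}
Suppose that $M$ is a split torus. Let $\mathfrak o$ be the ring of integers of $F$, with volume $1$. For a root $\alpha$, consider the operators $Y_\alpha=\alpha^\vee(\varpi)$ and $N_\alpha=\int_{\mathfrak o^\times}\alpha^\vee(x)\,dx$ on $\tau$.

\begin{prop}\label{prop:torus}
For all $\sigma_0$ and $\tau_0$, a map $\phi:\sigma\to\tau$ is a signature if and only if $N_\alpha\phi(\sigma)\subset(1-Y_\alpha)\tau$ for every $\alpha\in\Sigma(P,Q)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:canonical}(i) we may take $G=M_\alpha$ and compute in the image of $\mathrm{SL}_2$. We have
$$\begin{pmatrix}1&0\\x&1\end{pmatrix}=\begin{pmatrix}x^{-1}&1\\0&x\end{pmatrix}\begin{pmatrix}0&-1\\1&x^{-1}\end{pmatrix}.$$
So for large $x$, the value of $f\in i_P\tau$ at this element is $|x|^{-1}\alpha^\vee(x^{-1})f(w)$, where $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For large $n$, the integral over $|x|=q^n$ is $Y_\alpha^nN_\alpha f(w)$. Summing the geometric series gives
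$$J_{\overline P|P}(f)(1)\equiv(1-Y_\alpha)^{-1}N_\alpha f(w)\pmod\tau$$
for $\tau_0=\Pi_\rho$. By Lemma~\ref{lem:test} this holds for all $\tau_0$. Now apply \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:canonical}(iii)]
Let $q>2$ and $G=\mathrm{SL}_2(F)$, and identify $M$ with $F^\times$ by $\alpha^\vee$. Take $A=\ZZ'[F^\times/(1+\varpi\mathfrak o)]$, and let $\sigma_0=A$ be the tautological character. It is finitely generated and satisfies Schur's lemma. With $C=\mathbb F_q^\times$ and $Y=Y_\alpha$, we have $R=\ZZ'[C][\varpi^{\pm1},Y^{\pm1}]$ and $N_\alpha=q^{-1}\sum_{c\in C}c$. Proposition~\ref{prop:torus} gives
$$I=(1-Y,\ 1-c\ :\ c\in C).$$
This is the augmentation ideal of $C\times Y^\ZZ$ over $\ZZ'[\varpi^{\pm1}]$. So $I/I^2\cong(C\times\ZZ)\otimes\ZZ'[\varpi^{\pm1}]$, which is not cyclic. The denominators $1-cY$, for $c\in C$, all have degree one, which is the least possible. Specializing at a faithful complex character of $C$ shows that no two of them are associates.
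\end{proof}

The criterion $b^2j\in\fR$ of Theorem~\ref{thm:j} is a statement about the universal $j$-function. The next two examples show that the image of the signature cannot be recovered from a specialization of $j$.

\begin{example}\label{ex:torsion}
In the situation of the last proof, the complex $j$-function is
$$\frac{(1-q^{-1}Y)(1-q^{-1}Y^{-1})}{(1-Y)(1-Y^{-1})}$$
at the trivial character of $C$, and $q^{-1}$ at the others. Hence
$$j=q^{-1}+\frac{(1-q^{-1})N_\alpha}{(1-Y)(1-Y^{-1})}.$$
Let $\ell$ be a prime dividing $q-1$. The module $\sigma_0/\ell\sigma_0$ is projective over $(\ZZ'/\ell)[M]$ and has $j=1$. But $N_\alpha\not\equiv0$ modulo $(\ell,1-Y)$, so its intertwining operator is not regular.
\end{example}

\begin{example}\label{ex:GL3}
Let $M=\mathrm{GL}_2\times\mathrm{GL}_1\subset\mathrm{GL}_3$, with $P$ block upper triangular. The complex representations $\mathrm{St}\otimes1$ and $1\otimes1$ have the same cuspidal support, hence the same $j$-function. Twist the first factor by $|\det|^u$. For $\mathrm{St}\otimes1$ the integral $J_{\overline P|P}$ converges when $\operatorname{Re}u>0$ \cite[IV.2]{Wal}. For $1\otimes1$, the Gindikin--Karpelevich formula shows that it multiplies the spherical vector by $(1-q^{-u-3/2})/(1-q^{1/2-u})$, which has a pole at $u=1/2$. So the two ideals $I$ differ.
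\end{example}

\section{Inducing elements of the integral Bernstein center}

\subsection{Removing the twist}
The $M$-module $\sigma_0$ is the module of $\Lambda$-coinvariants of $\sigma$, and parabolic induction commutes with these coinvariants. So an $\fR[G]$-map $i_P\sigma\to i_Q\sigma$ that is natural in $\sigma_0$ induces a natural transformation $i_P\to i_Q$.

For $z\in\cZ_M$, let $z_\sigma$ be the action of $z$ on the object $\sigma$ of $\Rep(M)$. It is $\fR$-linear, but it is not the action of $z$ as an element of $\fR$. For $\sigma_0=\Pi_\rho$ it is the element of $B_\rho$ with value $z(L,\rho\chi\psi)$ at $(\chi,\psi)$. Say that a natural transformation $\eta:i_P\to i_Q$ \emph{has signature $z$} if, for all $V$, the adjoint of $\eta_V$ restricts on $\cF(V)$ to $z$ times the projection $\cF(V)\to V$.

\begin{prop}\label{prop:natural}
The signature is a bijection from the set of natural transformations $i_P\to i_Q$ on $\Rep(M)$ to the ideal of those $z\in\cZ_M$ with $z(L,\rho)=0$ whenever $(L,\rho,1)$ is polar.
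\end{prop}

\begin{proof}
If $z$ is in this ideal, then $d_\rho$ divides $z_\sigma$ for every $\Pi_\rho$. By Lemma~\ref{lem:transfer}(i), $J_{Q|P}\,i_P(z_\sigma)$ is always regular. Its coinvariants give a transformation of signature $z$.

Conversely, let $\eta$ be given. By naturality $\eta_\sigma$ is $\fR$-linear. Its signature is natural in $\sigma_0$, so it induces on coinvariants an element $z\in\cZ_M$. Naturality along the surjections $\sigma\to\sigma_0$ shows that $\eta$ has signature $z$. Taking $V=\sigma$ gives $\sig_{PQ}(\eta_\sigma)=z_\sigma$. So $z$ determines every $\eta_\sigma$, and hence $\eta$. By \eqref{eq:Pi}, $z$ lies in the ideal.
\end{proof}

Let $\iota:\mathrm{id}\to r_Pi_{\overline P}$ be the inclusion of the piece $I_1$. We may take $\iota$ as the unit of the second adjunction. Indeed, $\iota$ is adjoint to an endomorphism of $i_{\overline P}$, which by Proposition~\ref{prop:natural} is induced by some $z_0\in\cZ_M$. Thus $\iota$ is the unit precomposed with $z_0$. So $z_0$ is injective on every module, including its own cokernels, and is therefore invertible.

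\subsection{The induced element}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Take $Q=\overline P$. As $n_\rho$ is squarefree, the hypothesis says that $n_\rho$ divides $z_\sigma$ for every $\Pi_\rho$. Hence
$$J_{P|\overline P}^{-1}\circ i_P(z_\sigma)=j_{\overline P|P}^{-1}\,J_{\overline P|P}\circ i_P(z_\sigma)$$
is regular on every $\Pi_\rho$, and so on every module. Let $\eta:i_P\to i_{\overline P}$ be the resulting natural transformation. Using the unit of the first adjunction and the counit of the second, define $z^G\in\cZ_G$ as the composite
$$\mathrm{id}\longrightarrow i_Pr_P\xrightarrow{\ \eta\ }i_{\overline P}r_P\longrightarrow\mathrm{id}.$$

Both sides of the asserted formula are regular functions on each family of unramified twists, so we may assume that $\rho$ is in general position. The representation $\pi$ of $G$ induced from $\rho$ is then irreducible. By the geometric lemma $r_P\pi=\bigoplus_wV_w$, where $w$ runs over the index set of the formula, and the $V_w$ are irreducible with the pairwise distinct cuspidal supports $(wLw^{-1},w\rho)$. We may also assume that $i_PV_w$ is irreducible and that $J_{P|\overline P}$ specializes to an isomorphism $J_w:i_{\overline P}V_w\to i_PV_w$. By Schur's lemma, $J_w$ is the only map whose adjoint is a left inverse of $\iota$. By construction $\eta_{V_w}=z(wLw^{-1},w\rho)J_w^{-1}$.

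Let $u_w:\pi\to i_PV_w$ be adjoint to the projection $r_P\pi\to V_w$, and let $v_w:i_{\overline P}V_w\to\pi$ be adjoint to the inclusion $V_w\to r_P\pi$. Both are isomorphisms, and $z^G$ acts on $\pi$ by $\sum_wv_w\eta_{V_w}u_w$. The adjoint of $u_wv_w$, composed with $\iota$, is the composite $V_w\to r_P\pi\to V_w$, which is the identity. Hence $u_wv_w=J_w$, and so $v_wJ_w^{-1}u_w=1$. The term indexed by $w$ is therefore $z(wLw^{-1},w\rho)$.
\end{proof}

\end{document}
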